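\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\title{Sharp lifespan and large-data blow-up for a family of one-dimensional quasilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
\[
u_{tt}=c(u)^2u_{xx}+\lambda c(u)c'(u)(u_x)^2,\qquad 0<\lambda<2 .
\]
For $1<\lambda<2$, Sugiyama recently proved gradient blow-up for small one-directional data whose profile satisfies a slope condition. We remove both restrictions on the shape of the data, and we find the lifespan of small solutions up to a bounded error for every $0<\lambda<2$.

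We then turn to data of arbitrary size. Nonzero nonnegative data with compact support always have a finite lifespan. For $1<\lambda<2$ and speeds such as $c(u)=e^u$, we find the exact ratio between the positive and negative parts of the Riemann variables which forces blow-up. Global solutions show that this ratio is optimal and that the smallness in Sugiyama's setting cannot simply be dropped. The main tool is an a priori $W^{1,2/\lambda}$ estimate without smallness. For monotone, uniformly positive speeds it shows that every solution is H\"older continuous with exponent $1-\lambda/2$ up to its blow-up time.
\end{abstract}

\section{Introduction}

\subsection{Background and known results}

This paper deals with the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{array}{l}
u_{tt}=c(u)^2u_{xx}+\lambda c(u)c'(u)(u_x)^2,\qquad t>0,\ x\in\R,\\
u(0,x)=u_0(x),\qquad u_t(0,x)=u_1(x).
\end{array}\right.
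\end{equation}
Throughout, $c$ is smooth and positive on an open interval $I\ni0$, and
\begin{equation}\label{c01}
c_0=c(0)>0,\qquad c_1=c'(0)>0 .
\end{equation}
The data belong to $C_0^\infty(\R)$, with $u_0(\R)\subset I$, and $T^*$ is the lifespan of the smooth solution. By \emph{gradient blow-up} we mean that $T^*<\infty$ and
\begin{equation}\label{gb}
\limsup_{t\to T^*}\bigl(\|u_t(t)\|_{L^\infty}+\|u_x(t)\|_{L^\infty}\bigr)=\infty .
\end{equation}
The Riemann variables and their extreme values are
\[
R=u_t+c(u)u_x,\qquad S=u_t-c(u)u_x,
\]
\[
P(t)=\sup_{x\in\R}\max\{R,S\},\qquad N(t)=\sup_{x\in\R}\max\{-R,-S\}.
\]

The family \eqref{eq} goes back to Glassey, Hunter and Zheng \cite{GHZ2}. For $\lambda=2$ it is the $p$-system. There, under natural assumptions on $c$, a singularity forms exactly when $P(0)>0$ (Lax \cite{Lax}, Chen, Pan and Zhu \cite{CPZ}). The limit of the rescaled lifespan of small solutions is also known in that case; see H\"ormander \cite{Hor} and the recent work of Sugiyama and Yamanoi \cite{SY}.

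For $\lambda=1$ it is the variational wave equation. Blow-up solutions were constructed in \cite{GHZ}, and Galtung and Grunert \cite{GG} gave further sufficient conditions for wave breaking. When $c'\ge0$ and the equation does not degenerate, data with $P(0)=0$ have global solutions. This is due to Zhang and Zheng \cite{ZZ1} for $\lambda=1$, and to Sugiyama \cite{S1} for $0\le\lambda\le2$. For $\lambda=0$, Sugiyama \cite{S3} obtained global existence without the sign condition.

The construction of \cite{GHZ} was extended to $0<\lambda\le1$ in \cite{S2}. The closest work to ours is Sugiyama's paper \cite{S4} on the range $1<\lambda<2$. It treats the data
\begin{equation}\label{sdata}
u_0(x)=\delta\phi(x/\varepsilon),\qquad u_1=-c(u_0)\partial_xu_0,
\end{equation}
for which $R(0,\cdot)=0$, under the condition
\begin{equation}\label{slope}
\sup(-\phi')>\sup\phi' .
\end{equation}
For small $\delta$ it proves gradient blow-up with $T^*\le C\varepsilon/\delta$, together with bounds for $u$ in $L^\infty$, $\dot W^{1,2/\lambda}$ and $C^{1-\lambda/2}$. The exponent $1-\lambda/2$ had been conjectured for general solutions by Chen and Shen \cite{CS}, with numerical evidence for $\lambda\le2/3$ in our normalization.

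The purpose of this paper is to remove the restrictions on the shape of the data, to replace the upper bound by an asymptotic formula, and to examine how far smallness is needed.

\subsection{Main theorems}

Let $\phi,\psi\in C_0^\infty(\R)$. Let $\psi_\delta\in C_0^\infty(\R)$ be supported in a fixed bounded interval and satisfy $\|\psi_\delta-\psi\|_{L^\infty}=O(\delta)$; for instance, $\psi_\delta=\psi$. We consider
\begin{equation}\label{data}
u_0(x)=\delta\phi(x/\varepsilon),\qquad u_1(x)=\frac{\delta}{\varepsilon}\psi_\delta(x/\varepsilon),
\end{equation}
and we put $M=\sup_{x\in\R}(\psi+c_0|\phi'|)\ge0$.

\begin{theorem}\label{thm:small}
Let $0<\lambda<2$, and let the data be given by \eqref{data}. If $M>0$, there are $\delta_0,C>0$ such that, for all $\varepsilon>0$ and $0<\delta\le\delta_0$, gradient blow-up occurs and
\begin{equation}\label{life}
\left|T^*-\frac{4c_0}{\lambda c_1M}\,\frac{\varepsilon}{\delta}\right|\le C\varepsilon .
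\end{equation}
Moreover, on $[0,T^*)\times\R$ we have $|u|\le C\delta$,
\[
\int_\R\bigl(|u_t|^{2/\lambda}+|u_x|^{2/\lambda}\bigr)\,dx\le C\delta^{2/\lambda}\varepsilon^{1-2/\lambda},
\]
and
\[
|u(t,x)-u(t',x')|\le C\delta\varepsilon^{\lambda/2-1}\bigl(|t-t'|+|x-x'|\bigr)^{1-\lambda/2}.
\]
If $M=0$, then $\delta T^*/\varepsilon\to\infty$ as $\delta\to0$.
\end{theorem}

The data \eqref{sdata} correspond to $\psi_\delta=-c(\delta\phi)\phi'$ and $M=2c_0\sup(-\phi')$. Hence all conclusions of the main theorem of \cite{S4} hold for \emph{every} $\phi\not\equiv0$, and
\[
T^*=\frac{2}{\lambda c_1\sup(-\phi')}\,\frac{\varepsilon}{\delta}+O(\varepsilon).
\]

The next theorem has no smallness assumption. Note that when $I=\R$, a finite lifespan always means gradient blow-up.

\begin{theorem}\label{thm:large}
Let $(u_0,u_1)\not\equiv(0,0)$.
\begin{enumerate}
\item[(i)] Let $0<\lambda<2$, and let $x_1$ be the largest point of the support of $(u_0,u_1)$. If
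\[
u_0(x)\ge0\quad\text{and}\quad\int_x^\infty u_1(y)\,dy\ge0
\]
for all $x$ in a neighborhood of $x_1$, then $T^*<\infty$.
\item[(ii)] Let $1<\lambda<2$ and $I=\R$. Assume that $c'>0$ and $\liminf_{v\to-\infty}c'(v)/c(v)>0$. If
\begin{equation}\label{ratio}
\lambda P(0)\ge(2-\lambda)N(0),
\end{equation}
then $T^*<\infty$.
\end{enumerate}
\end{theorem}

Part (i) uses nothing about $c$ beyond \eqref{c01}. It covers all nonnegative data. It also covers \eqref{sdata} for every $\delta$ if $\phi\ge0$ near the right end of its support. Condition \eqref{ratio} holds whenever $u_1\ge0$. Time reversal exchanges $P(0)$ and $N(0)$, so in the setting of (ii) every nonzero solution blows up in at least one time direction.

One might hope that, as for the $p$-system, $P(0)>0$ always forces blow-up, at least for the data \eqref{sdata}. This is false for every $0<\lambda<2$. We use the hypothesis
\begin{equation}\label{mono}
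I=\R\quad\text{and}\quad c'\ge0\ \text{ on }\R .
\end{equation}

\begin{theorem}\label{thm:global}
Let $0<\lambda<2$ and assume \eqref{mono}.
\begin{enumerate}
\item[(i)] There are nonzero $u_0\in C_0^\infty(\R)$ with arbitrarily small $L^\infty$ norm such that $T^*=\infty$ for $u_1=-c(u_0)\partial_xu_0$.
\item[(ii)] Suppose that $c(v)\to0$ as $v\to-\infty$. For every $0<\eta<(2-\lambda)/\lambda$ there are data with $P(0)=\eta N(0)>0$ and $T^*=\infty$.
\end{enumerate}
\end{theorem}

By (i), the number $\delta_0$ in Theorem \ref{thm:small} must depend on the shape of the profile. The speeds in Theorem \ref{thm:large}(ii) tend to zero at $-\infty$. So for these speeds and $1<\lambda<2$, a given value of $P(0)/N(0)$ forces blow-up if and only if it is at least $(2-\lambda)/\lambda$.

Finally, the regularity found in \cite{S2,S4} for special small solutions is shared by all solutions.

\begin{theorem}\label{thm:holder}
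Let $0<\lambda<2$. Assume \eqref{mono} and that $c'$ is bounded on $(-\infty,0]$. Let $u$ be any solution with $T^*<\infty$ and $\inf_{[0,T^*)\times\R}c(u)>0$; the latter is automatic if $\inf c>0$. Then $u$ is bounded,
\[
\sup_{0\le t<T^*}\int_\R\bigl(|u_t|^{2/\lambda}+|u_x|^{2/\lambda}\bigr)\,dx<\infty,
\]
and $u$ extends to a function in $C^{1-\lambda/2}([0,T^*]\times\R)$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:holder} confirms the exponent predicted in \cite{CS} for monotone $c$ and up to the first singular time. We do not construct solutions beyond $T^*$. We also do not determine the critical ratio for $\lambda\le1$, and in Theorem \ref{thm:large}(ii) we do not exclude that $\inf_xc(u)$ tends to zero at the blow-up time.
\end{remark}

\subsection{Difficulty and the idea of proof}

Put $p=2/\lambda$. The balance law for $|R|^p+|S|^p$ has a source of size $S^2|R|^{p-1}$, which the $L^p$ norms do not control when $p<2$. In \cite{S4} this is overcome by comparing supremum functions through Dini derivatives. The comparison has to start at $t=0$, and this is why \eqref{slope} and $R(0,\cdot)=0$ are assumed there.

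We estimate the positive and negative parts of $R$ and $S$ separately. With a suitable power of $c$ as a weight, the $L^q$ norms of the positive parts decrease for $1\le q\le p$. For $q<p$ the decrease also bounds the positive parts in $L^{q+1}_{t,x}$. This resembles the higher integrability estimate of Zhang and Zheng \cite{ZZ2} for $\lambda=1$.

The negative parts are dissipated in $L^m$ for $m>p$, and they are fed by the positive parts. Using a weight modelled on Glimm's interaction potential \cite{Gl}, we absorb this source when $q=2-1/m$. The two requirements $q<p<m$ are compatible because $2-1/p<p$. The result is an a priori estimate for arbitrary data.

Our second tool is a weighted form of the comparison argument of \cite{S4}; supremum functions were used earlier for wave breaking by Constantin and Escher \cite{CE}. Multiplying $R$ and $S$ by $c^\beta$ allows both of them to change sign. It gives the threshold \eqref{ratio}, and the bound $C/(T^*-t)$ for the gradient which we need for \eqref{life}.

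Section 2 contains the basic identities and the comparison lemma. Theorems \ref{thm:small}--\ref{thm:global} and \ref{thm:holder} are proved in Sections 3--6, in this order.

\medskip
\noindent{\bf Notation.}
We write
\[
p=\frac2\lambda,\qquad \nu=2-\lambda,\qquad k=\frac{\lambda-1}{2},\qquad a=\frac{c'}{4c},\qquad b=ac^{-k}.
\]
The functions $a,b,c$ are evaluated at $u$ unless another argument is shown. We fix $d>0$ such that $[-d,d]\subset I$ and $c'>0$ on $[-d,d]$. The letter $C$ denotes positive constants which may change from line to line.

\section{Preliminary}

We use the standard local theory, as in \cite[Section 3.1]{S4}. The solution is smooth on $[0,T^*)\times\R$, and its support spreads with speed at most $c_0$. If $T^*<\infty$ and $u$ stays in a compact subset of $I$, then \eqref{gb} holds. For $I=\R$ the condition on $u$ is superfluous, since a bound for $u_t$ gives one for $u$. The equation is invariant under dilations of $(t,x)$, and under the reflection $x\mapsto-x$, which exchanges $R$ and $S$.

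\subsection{Riemann variables}

Let $\partial_\pm=\partial_t\pm c\,\partial_x$. The integral curves of $\partial_\pm$ are the plus and minus characteristics. We have $\partial_+u=R$, $\partial_-u=S$, $\partial_xc=2a(R-S)$, and
\begin{equation}\label{RS}
\partial_-R=a(R-S)(\lambda R+\nu S),\qquad \partial_+S=a(S-R)(\lambda S+\nu R).
\end{equation}
As in \cite{S4}, the variables $X=c^kR$ and $Y=c^kS$ satisfy
\begin{equation}\label{XY}
\partial_-X=b(\lambda X^2-\nu Y^2),\qquad \partial_+Y=b(\lambda Y^2-\nu X^2).
\end{equation}
We split them into positive and negative parts:
\[
\rho=\max\{X,0\},\quad r=\max\{-X,0\},\quad \sigma=\max\{Y,0\},\quad s=\max\{-Y,0\}.
\]
Define $\cL_\pm f=\partial_t(c^{-1/2}f)\pm\partial_x(c^{1/2}f)$. Since $\partial_+\log c=4bX$, $\partial_-\log c=4bY$ and $\partial_xc=2b(X-Y)$, we have
\begin{equation}\label{L}
\cL_+f=c^{-1/2}(\partial_+f-2bYf),\qquad \cL_-f=c^{-1/2}(\partial_-f-2bXf).
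\end{equation}
Together with \eqref{XY}, this gives, for $j\ge1$ and almost everywhere,
\begin{align}
\cL_+\sigma^j&=-c^{-1/2}b\bigl\{(2-\lambda j)\sigma^{j+1}+\nu jX^2\sigma^{j-1}\bigr\},\label{pos}\\
\cL_+s^j&=c^{-1/2}b\bigl\{(2-\lambda j)s^{j+1}+\nu jX^2s^{j-1}\bigr\}.\label{neg}
\end{align}
Here $\sigma^0$ and $s^0$ are the indicator functions of $\{Y>0\}$ and $\{Y<0\}$. The same formulas hold for $\cL_-\rho^j$ and $\cL_-r^j$, with $X$ and $Y$ exchanged.

If $x=\Gamma(t)$ is a plus characteristic and $f,g$ are locally Lipschitz and vanish for large $x$, then
\begin{equation}\label{flux}
\frac{d}{dt}\int_{\Gamma(t)}^\infty c^{-1/2}(f+g)\,dx+2(c^{1/2}f)(t,\Gamma(t))=\int_{\Gamma(t)}^\infty(\cL_-f+\cL_+g)\,dx .
\end{equation}

\begin{lemma}\label{lem:sign}
\begin{enumerate}
\item[(i)] If $a\ge0$ along a plus characteristic and $S\le0$ at some time, then $S\le0$ on it at all later times. The same holds for $R$ along minus characteristics.
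\item[(ii)] Under \eqref{mono}, $u$ is bounded above on $[0,T^*)\times\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i), known from \cite{ZZ1,S1}, follows from $\partial_+Y\le\lambda bY^2$ and Gronwall's inequality.

For (ii), we have $\cL_-\rho\le0$. By \eqref{flux}, the integral of $c^{1/2}\rho$ along any plus characteristic is at most $\frac12\int_\R c^{-1/2}\rho(0,x)\,dx$. Since
\[
\partial_+\int_0^uc(v)^{\lambda/2}\,dv=c^{\lambda/2}R\le c^{1/2}\rho
\]
and $c\ge c_0$ on $[0,\infty)$, the claim follows.
\end{proof}

\subsection{Supremum functions}

Let $\gamma$ be a plus characteristic, or let $\gamma\equiv-\infty$. For $t_0<T<T^*$ put
\begin{equation}\label{Omega}
\Omega=\{(t,x):\ t_0\le t\le T,\ x\ge\gamma(t)\}.
\end{equation}
Plus characteristics stay in $\Omega$ in both time directions, and minus characteristics stay in $\Omega$ backward in time. For $\beta\ge0$ we define the continuous nonnegative functions
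\[
P_\beta(t)=\max_{x\ge\gamma(t)}c^\beta\max\{R,S\},\qquad N_\beta(t)=\max_{x\ge\gamma(t)}c^\beta\max\{-R,-S\},
\]
and $\overline P_\beta(t)=\max_{[t_0,t]}P_\beta$. By \eqref{RS},
\[
\partial_+(c^\beta S)=ac^{-\beta}Q_\beta(c^\beta S,c^\beta R),\qquad Q_\beta(y,z)=(y-z)(\lambda y+\nu z)+4\beta yz,
\]
and symmetrically for $R$. For $\theta>0$ let
\[
\kappa=\min\{Q_\beta(1,1),Q_\beta(1,-\theta)\}=\min\{4\beta,\ (1+\theta)(\lambda-\nu\theta)-4\beta\theta\}.
\]
Since $Q_\beta$ is homogeneous of degree two and concave in $z$,
\begin{equation}\label{Q}
Q_\beta(y,z)\ge\kappa y^2\qquad\text{if }y\ne0\text{ and }-\theta\le z/y\le1 .
\end{equation}

\begin{lemma}\label{lem:sup}
Suppose that $\kappa\ge0$ and $ac^{-\beta}\ge\alpha\ge0$ in $\Omega$.
\begin{enumerate}
\item[(i)] We have $N_\beta(t)\le\max\{N_\beta(t_0),\overline P_\beta(t)/\theta\}$. If $\alpha\kappa>0$, then also
\[
N_\beta(t)\le\frac{\overline P_\beta(t)}{\theta}+\frac1{\alpha\kappa(t-t_0)} .
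\]
\item[(ii)] Let $\alpha\kappa>0$ and $\theta>1$. Assume that $\gamma\equiv-\infty$ or that $R\le0$ in $\Omega$. If $N_\beta(t_1)<\theta P_\beta(t_1)$ for some $t_1\in[t_0,T)$, then
\begin{equation}\label{time}
T-t_1\le\frac1{\alpha\kappa P_\beta(t_1)} .
\end{equation}
Whether or not such a $t_1$ exists, for $t_0\le t<T$ we have
\begin{equation}\label{typeI}
\max\{P_\beta(t),N_\beta(t)\}\le\max\Bigl\{P_\beta(t_0),\,N_\beta(t_0),\,\frac1{\alpha\kappa(T-t)}\Bigr\}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $t$ and $\varepsilon>0$. For the two assertions we use, respectively, the barriers
\begin{align*}
B(\tau)&=\max\{N_\beta(t_0),\overline P_\beta(t)/\theta\}+\varepsilon(1+\tau-t_0),\\
B(\tau)&=\overline P_\beta(t)/\theta+\varepsilon+\{\alpha\kappa(\tau-t_0)\}^{-1}.
\end{align*}
In both cases $B'>-\alpha\kappa B^2$, and $N_\beta<B$ near $t_0$.

Suppose that $N_\beta$ first reaches $B$ at a time $\tau\le t$, say $c^\beta S=-B(\tau)$ at $(\tau,x)$; the case of $R$ is the same. At this point $-B\le c^\beta R\le\theta B$, so \eqref{Q} gives
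\[
\partial_+(c^\beta S+B)\ge\alpha\kappa B^2+B'>0 .
\]
This is impossible, since $c^\beta S+B$ is positive at earlier points of the characteristic. Hence $N_\beta(t)<B(t)$, and we let $\varepsilon\to0$.

(ii) Consider a time at which $N_\beta<\theta P_\beta$, and a point where $P_\beta$ is attained, say by $c^\beta S$. There $\partial_+(c^\beta S)\ge\alpha\kappa P_\beta^2$ by \eqref{Q}. The forward characteristic stays in $\Omega$; note that the maximum can be attained by $c^\beta R$ only if $\gamma\equiv-\infty$. So the lower right Dini derivative of $P_\beta$ is at least $\alpha\kappa P_\beta^2$. Therefore $1/P_\beta+\alpha\kappa t$ is nonincreasing as long as $N_\beta<\theta P_\beta$.

If $t_2>t_1$ were the first time with $N_\beta=\theta P_\beta$, then (i) on $[t_1,t_2]$ would give
\[
N_\beta(t_2)\le\max\{N_\beta(t_1),P_\beta(t_2)/\theta\}<\theta P_\beta(t_2).
\]
Hence there is no such time, and \eqref{time} follows.

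By (i), it is enough to prove \eqref{typeI} with $\overline P_\beta(t)$ on the left. Suppose that $\overline P_\beta(t)>\max\{P_\beta(t_0),N_\beta(t_0)\}$, and take $\tau\le t$ with $P_\beta(\tau)=\overline P_\beta(t)$. Then (i) gives $N_\beta(\tau)<\theta P_\beta(\tau)$, and \eqref{time} gives $P_\beta(\tau)\le\{\alpha\kappa(T-t)\}^{-1}$.
\end{proof}

Taking $\beta=0$, $\theta=\lambda/\nu$ and $\gamma\equiv-\infty$, we see that
\begin{equation}\label{NP}
N(t)\le\max\Bigl\{N(0),\ \frac\nu\lambda\max_{[0,t]}P\Bigr\}\qquad\text{as long as }a\ge0 .
\end{equation}
Thus, under \eqref{mono}, the solution continues as long as $P$ is bounded. By Lemma \ref{lem:sign}(i), it is global if $P$ vanishes at some time.

\section{Proof of Theorem \ref{thm:small}}

\subsection{A priori estimate}

In this subsection $\Omega$ is given by \eqref{Omega} with $t_0=0$, and
\[
J=\int_{\gamma(0)}^\infty\bigl(|R|+|S|+|R|^{p+1}+|S|^{p+1}\bigr)(0,x)\,dx .
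\]
No smallness is assumed in the following proposition.

\begin{proposition}\label{prop:apriori}
Let $0<\lambda<2$. Suppose that $0<c_*\le c\le c^*$ and $0\le a\le a^*$ in $\Omega$. Then, for $1\le j\le p$, for $0\le t\le T$, and for every plus characteristic $\Gamma$ in $\Omega$,
\begin{equation}\label{apriori}
\int_{\gamma(t)}^\infty\bigl(|R|^j+|S|^j\bigr)(t,x)\,dx+\int_0^T|R(\tau,\Gamma(\tau))|^j\,d\tau\le E,
\end{equation}
where $E=Ce^{C(J+T)}J$ and $C$ depends only on $\lambda,c_*,c^*,a^*$.
\end{proposition}

\begin{proof}
If $\gamma\equiv-\infty$, we replace it by a characteristic far to the left. For $f,g\ge0$ put
\[
[f,g]=\sup_{0\le t\le T}\int_{\gamma(t)}^\infty(f+g)\,dx+\sup_\Gamma\int_0^Tf(\tau,\Gamma(\tau))\,d\tau .
\]
By \eqref{flux}, an inequality $\cL_-f+\cL_+g\le H-D$ with $H,D\ge0$ implies
\begin{equation}\label{basic}
[f,g]+\iint_\Omega D\le C\int_{\gamma(0)}^\infty(f+g)(0,x)\,dx+C\iint_\Omega H .
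\end{equation}

\emph{Step 1. The positive parts.}
For $1\le j\le p$ we have $2-\lambda j\ge0$. So \eqref{pos} gives $\cL_-\rho^j\le0$ and $\cL_+\sigma^j\le0$, and with \eqref{basic} it gives
\begin{equation}\label{step1}
[\rho^j,\sigma^j]+(2-\lambda j)\iint_\Omega b(\rho^{j+1}+\sigma^{j+1})\le CJ .
\end{equation}

\emph{Step 2. The weight.}
Since $p>1$, we have $2-1/p<p$. Hence we can fix $m\in(p,p+1]$ such that
\[
q=2-\frac1m\in(1,p).
\]
Put $\mu=\lambda m-2>0$. For all $\rho,s\ge0$,
\begin{equation}\label{young1}
\rho^2s^{m-1}\le\rho^qs^m+\rho^{q+1},
\end{equation}
as one sees by distinguishing the cases $s\ge\rho^{1/m}$ and $s\le\rho^{1/m}$. Next, we fix $\beta>0$ so large that, for all $r,s\ge0$,
\begin{equation}\label{young2}
\nu m(r^2s^{m-1}+s^2r^{m-1})\le\frac\mu2(r^{m+1}+s^{m+1})+4\beta(rs^m+sr^m).
\end{equation}
This is possible: by homogeneity and symmetry we may assume $r\le s=1$, and then the left side tends to zero as $r\to0$.

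Define $V=V_1+V_2$ on $\Omega$ by
\[
V_1(t,x)=\int_x^\infty c^{-1/2}\rho^q\,dy,\qquad V_2(t,x)=\int_{\gamma(t)}^xc^{-1/2}\sigma^q\,dy .
\]
Step 1 gives $0\le V\le CJ$. From $\cL_-\rho^q\le0$ and $\cL_+\sigma^q\le0$ we get $\partial_tV_1\le-c^{1/2}\rho^q$ and $\partial_tV_2\le-c^{1/2}\sigma^q$. Since $c\,\partial_xV_1=-c^{1/2}\rho^q$ and $c\,\partial_xV_2=c^{1/2}\sigma^q$, it follows that
\[
\partial_+V\le-2c^{1/2}\rho^q,\qquad \partial_-V\le-2c^{1/2}\sigma^q .
\]
For a constant $K>0$, the weight $w=c^\beta e^{K(V-t)}$ therefore satisfies
\begin{equation}\label{weight}
\partial_+w\le w\bigl\{4\beta b(\rho-r)-2Kc^{1/2}\rho^q-K\bigr\},
\end{equation}
and the symmetric inequality for $\partial_-w$. Using $\rho\le1+\rho^q$, we fix $K$, depending only on $\lambda,c_*,c^*,a^*$, so that
\begin{equation}\label{K}
4\beta b\rho+\nu mb\rho^q\le2Kc^{1/2}\rho^q+K\qquad\text{for all }\rho\ge0 .
\end{equation}

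\emph{Step 3. The negative parts in $L^m$.}
By \eqref{L}, $\cL_+(ws^m)=w\cL_+s^m+c^{-1/2}s^m\partial_+w$. We insert \eqref{neg} with $X^2=r^2+\rho^2$, and use \eqref{young1}, \eqref{weight} and \eqref{K}. This gives
\[
\cL_+(ws^m)\le c^{-1/2}wb\bigl\{-\mu s^{m+1}+\nu mr^2s^{m-1}-4\beta rs^m+\nu m\rho^{q+1}\bigr\}.
\]
Adding the symmetric inequality and using \eqref{young2}, we obtain
\[
\cL_-(wr^m)+\cL_+(ws^m)\le c^{-1/2}wb\Bigl\{\nu m(\rho^{q+1}+\sigma^{q+1})-\frac\mu2(r^{m+1}+s^{m+1})\Bigr\}.
\]
The source is controlled by \eqref{step1} with $j=q<p$. Since $C^{-1}e^{-KT}\le w\le Ce^{CJ}$, \eqref{basic} yields
\begin{equation}\label{step3}
[r^m,s^m]+\iint_\Omega b(r^{m+1}+s^{m+1})\le Ce^{C(J+T)}J .
\end{equation}

\emph{Step 4. The negative parts in $L^1$.}
By \eqref{neg} with $j=1$ and the inequality $r^2\le r+r^{m+1}$,
\begin{align*}
\cL_-r+\cL_+s&\le2\nu c^{-1/2}b(X^2+Y^2)\\
&\le K'c^{-1/2}(r+s)+Cb(\rho^2+\sigma^2+r^{m+1}+s^{m+1})
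\end{align*}
for some constant $K'$. We apply \eqref{basic} to $e^{-K't}r$ and $e^{-K't}s$, and use \eqref{step1} with $j=1$ and \eqref{step3}. This gives $[r,s]\le Ce^{C(J+T)}J$. Finally, $r^j\le r+r^m$ and $s^j\le s+s^m$ for $1\le j\le p$, so \eqref{apriori} follows.
\end{proof}

Since $\partial_+u=R$, the case $j=1$ of \eqref{apriori} gives
\begin{equation}\label{sup}
\sup_\Omega|u|\le\sup_{x\ge\gamma(0)}|u_0|+E .
\end{equation}
If $\gamma\equiv-\infty$, the case $j=p$ gives
\begin{equation}\label{holder}
\begin{gathered}
\int_\R(|u_t|^p+|u_x|^p)\,dx\le CE,\\
|u(t,x)-u(t',x')|\le CE^{1/p}\bigl(|t-t'|+|x-x'|\bigr)^{1-1/p}.
\end{gathered}
\end{equation}
For the last bound, let $\Gamma$ be the plus characteristic through $(t,x)$. Apply H\"older's inequality along $\Gamma$ between the times $t$ and $t'$, and then on the segment from $(t',\Gamma(t'))$ to $(t',x')$. This segment has length at most $|x-x'|+c^*|t-t'|$.

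\begin{lemma}\label{lem:boot}
For each $T_1>0$ there are $J_0,C>0$, depending only on $c,\lambda,T_1$, with the following property. If $J\le J_0$, $T\le T_1$ and $T<T^*$, then $|u|\le CJ\le d/2$ in $\Omega$, and \eqref{apriori} holds with $E=CJ$.
\end{lemma}

\begin{proof}
For $x\ge\gamma(0)$ we have
\[
\Bigl|\int_0^{u_0(x)}c(v)\,dv\Bigr|=\frac12\Bigl|\int_x^\infty(R-S)(0,y)\,dy\Bigr|\le\frac J2 .
\]
So $|u_0|\le CJ$ there if $J_0$ is small. As long as $|u|\le d$ in $\Omega$, Proposition \ref{prop:apriori} applies, and \eqref{sup} gives $|u|\le CJ\le d/2$. A continuity argument in $T$ finishes the proof.
\end{proof}

\subsection{Upper bound of the lifespan}

Put $T_0=4c_0/(\lambda c_1)$ and $b_0=b(0)$, so that $\lambda b_0T_0=c_0^{-k}$. The next proposition involves the data only on a half-line.

\begin{proposition}\label{prop:upper}
Let $0<\lambda<2$. There are $\omega_0,C>0$, depending only on $c$ and $\lambda$, with the following property. Suppose that the data vanish for $x\ge x_1$. Let $x_0<x_1$, $\ell=x_1-x_0$, and
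\[
A=\max_{x\ge x_0}S(0,x),\qquad W=\max_{x\ge x_0}\max\{|R(0,x)|,|S(0,x)|\}.
\]
If $A>0$ and $\omega:=\ell W(W/A)^{p+1}\le\omega_0$, then $T^*\le(T_0+C\omega)/A$.
\end{proposition}

\begin{proof}
The number $\omega$ is invariant under dilations, so we may assume $A=1$. Then $W\ge1$ and $\omega=\ell W^{p+2}$. Let $T\in[T_0,2T_0]$ and suppose that $T<T^*$. It suffices to show that $T\le T_0+C\omega$, with $C$ independent of $T$.

Let $\gamma$ be the plus characteristic from $x_0$. Then $J\le4\omega/W$. By Lemma \ref{lem:boot}, $|u|\le C\omega$ and $|b-b_0|\le C\omega$ in $\Omega$. Let $\Gamma$ be the plus characteristic from a point $x_*\ge x_0$ with $S(0,x_*)=1$. We claim that
\begin{equation}\label{claim}
\int_0^TX(t,\Gamma(t))^2(T-t)^2\,dt\le C\omega .
\end{equation}
If $p\ge2$, this follows from \eqref{apriori} with $j=2$.

Let $p<2$, that is, $\lambda>1$, and put $Z(t)=\max\{P_k(t),N_k(t)\}$. The minus characteristic from $x_1$ meets $\gamma$ at a time $t_1\le C\ell$. By \eqref{XY}, $Z(t)\le Z(0)+C\int_0^tZ^2\,d\tau$. Since $t_1Z(0)\le C\omega$ is small, $Z\le CW$ on $[0,t_1]$.

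For $t\ge t_1$, every backward minus characteristic in $\Omega$ starts in $[x_1,\infty)$. So $R\le0$ in $\Omega\cap\{t\ge t_1\}$ by Lemma \ref{lem:sign}(i). We apply \eqref{typeI} on this set with $\beta=k>0$ and $1<\theta<\sqrt{\lambda/\nu}$. Here $\kappa>0$, because $Q_k(1,z)=\lambda-\nu z^2$. We obtain $Z(t)\le CW/(T-t)$ on $[0,T)$. By \eqref{apriori} with $j=p$, the left side of \eqref{claim} is then at most
\[
\int_0^T|X(t,\Gamma(t))|^pZ(t)^{2-p}(T-t)^2\,dt\le CW^{2-p}J\le C\omega .
\]
This proves the claim.

Along $\Gamma$, the function $y=1/Y$ satisfies
\[
y'=-\lambda b+\nu bX^2y^2,\qquad 0<y(0)\le\lambda b_0T_0+C\omega .
\]
Hence there is a constant $C_1$ such that, at $t=0$ and for as long as $0<y\le\lambda b_0(T-t)$,
\[
y(t)\le\lambda b_0(T_0-t)+C_1\omega ;
\]
here we used \eqref{claim}. Suppose that $\lambda b_0(T-T_0)>C_1\omega$. By continuity, $Y(t,\Gamma(t))>\{\lambda b_0(T-t)\}^{-1}$ on all of $[0,T)$. This contradicts $T<T^*$. Therefore $T\le T_0+C_1\omega/(\lambda b_0)$.
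\end{proof}

\subsection{Completion of the proof}

After a dilation we may assume $\varepsilon=\delta$. The data are then supported in an interval of length $O(\delta)$, and
\[
R(0,x)=(\psi+c_0\phi')(x/\delta)+O(\delta),\qquad S(0,x)=(\psi-c_0\phi')(x/\delta)+O(\delta).
\]
Thus $P(0)=M+O(\delta)$, and $J=O(\delta)$ for $\gamma\equiv-\infty$.

Fix $T_1>0$. By Lemma \ref{lem:boot}, $|u|\le C\delta$ for $t<\min\{T_1,T^*\}$ if $\delta$ is small. In this range \eqref{XY} gives
\[
\partial_-X\le\lambda b_0(1+C\delta)X^2,\qquad \partial_+Y\le\lambda b_0(1+C\delta)Y^2,
\]
while $X,Y\le c_0^k(M+C\delta)$ at $t=0$. So $P$ stays bounded up to any time smaller than $T_0/(M+C\delta)$, and so does $N$ by \eqref{NP}. Hence
\begin{equation}\label{lower}
T^*\ge\min\Bigl\{T_1,\ \frac{T_0}{M+C\delta}\Bigr\}.
\end{equation}
Since $T_1$ is arbitrary, this settles the case $M=0$.

Let $M>0$ and $T_1=2T_0/M$. After a reflection, $P(0)=\max_xS(0,x)$. We apply Proposition \ref{prop:upper} to an interval of length $O(\delta)$ containing the support of the data. Then $\omega=O(\delta)$, and with \eqref{lower} we get
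\[
|T^*-T_0/M|\le C\delta .
\]
In particular $T^*<T_1$, so $|u|\le C\delta$ on $[0,T^*)\times\R$, and \eqref{gb} holds. Also, \eqref{holder} holds with $E=C\delta$.

For general $\varepsilon$, the solution is $u(\delta t/\varepsilon,\delta x/\varepsilon)$. This multiplies the lifespan by $\varepsilon/\delta$, the integral in \eqref{holder} by $(\delta/\varepsilon)^{p-1}$, and the H\"older constant by $(\delta/\varepsilon)^{1-1/p}$. Theorem \ref{thm:small} follows. \qed

\section{Proof of Theorem \ref{thm:large}}

\subsection{Nonnegative data}

Put $U(x)=\int_x^\infty u_1\,dy$. For $x_0<x_1$ close to $x_1$, let
\[
\ell=x_1-x_0,\qquad h=\max_{x\ge x_0}(u_0+U).
\]
On $[x_0,\infty)$ we have $0\le u_0\le\min\{h,d\}$ and $0\le U\le h$. Also $h>0$, since $x_1$ belongs to the support of the data. For $x\ge x_0$,
\[
\int_x^{x_1}S(0,y)\,dy=U(x)+\int_0^{u_0(x)}c(v)\,dv\ge U(x)+c_0u_0(x).
\]
In the notation of Proposition \ref{prop:upper}, this gives $A\ge h/(C\ell)$.

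Fix an integer $n\ge p+2$. We apply the Landau--Kolmogorov inequality on a half-line,
\[
\|f'\|_{L^\infty}\le C_n\|f\|_{L^\infty}^{1-1/n}\|f^{(n)}\|_{L^\infty}^{1/n},
\]
to $u_0$ and $U$ on $[x_0,\infty)$. It gives $W\le Ch^{1-1/n}$, with $C$ independent of $x_0$. Therefore
\[
\omega\le C\ell^{p+2}h^{1-(p+2)/n}\to0\qquad\text{as }x_0\to x_1 .
\]
Proposition \ref{prop:upper} now shows that $T^*<\infty$. This proves (i).

\subsection{The critical ratio}

Since the data are nonzero, \eqref{ratio} implies $P(0)>0$. Note also that $\lambda/\nu>1$. We take $\gamma\equiv-\infty$.

First suppose that the inequality \eqref{ratio} is strict. Choose $\theta\in(1,\lambda/\nu)$ with $N(0)<\theta P(0)$. Then choose $\beta>0$ so small that $\kappa>0$ and $N_\beta(0)<\theta P_\beta(0)$. By Lemma \ref{lem:sign}(ii), $u$ is bounded above. The assumptions on $c$ then give $ac^{-\beta}\ge\alpha>0$ on $[0,T^*)\times\R$. By \eqref{time},
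\[
T^*\le\frac1{\alpha\kappa P_\beta(0)} .
\]

Now suppose that $P(0)=A$ and $N(0)=\theta A$ with $\theta=\lambda/\nu$, and that $T^*=\infty$. The strict case, applied at each time, gives $P(t)\le N(t)/\theta$. By \eqref{NP},
\[
\max_{[0,t]}N\le\max\Bigl\{N(0),\ \theta^{-2}\max_{[0,t]}N\Bigr\}.
\]
Hence $N\le\theta A$ and $P\le A$ for all time.

After a reflection, $S(0,x_*)=A$ for some $x_*$. Consider the plus characteristic from $x_*$. On it $Q_0(A,R)\ge0$ by \eqref{Q}, so $\partial_+(A-S)\le C(A-S)$ on each bounded time interval. Since $A-S\ge0$, it follows that $S\equiv A$, and then $Q_0(A,R)\equiv0$. By continuity, either $R\equiv A$ or $R\equiv-\theta A$ on this characteristic.

In the first case $u$ grows linearly, contrary to Lemma \ref{lem:sign}(ii). In the second case $R$ attains its minimum over $(0,\infty)\times\R$ on the characteristic, so $\partial_-R=0$ there. But \eqref{RS} gives
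\[
\partial_-R=a(1+\theta)(\lambda\theta-\nu)A^2>0 .
\]
This contradiction proves (ii). \qed

\section{Proof of Theorem \ref{thm:global}}

In both constructions we show that $P$ vanishes at a finite time. As noted after \eqref{NP}, the solution is then global.

\subsection{One-directional data}

We place a steep rarefaction in front of a mild compression. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For $h,\varepsilon\in(0,1)$ put
\[
u_0(x)=h\{\chi(x/\varepsilon)-\chi(x+1)\},\qquad u_1=-c(u_0)\partial_xu_0 .
\]
The constants below do not depend on $h$ or $\varepsilon$. We have $S(0,x)\le Ch$ everywhere, and $S(0,x)\le0$ outside $[-1,0]$. Since $R(0,\cdot)=0$, Lemma \ref{lem:sign}(i) gives $R\le0$, and hence $u\le0$. Put
\[
T_1=\frac{2+c_0}{c(-d)}>1 .
\]

Let $S>0$ at some point with $t\le T_1$ and $t<T^*$. By Lemma \ref{lem:sign}(i), $S>0$ on the whole backward plus characteristic, which therefore starts in $[-1,0]$. Let $h$ be small. As long as $|u|\le d$ on this characteristic, \eqref{XY} gives $Y\le Ch$, and then
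\[
\nu\int bX^2\,d\tau\le Y|_{\tau=0}+\lambda\int bY^2\,d\tau\le Ch .
\]
Thus $|u|\le h+\int|R|\,d\tau\le C\sqrt h<d$. By continuity,
\begin{equation}\label{onchar}
S\le Ch\quad\text{and}\quad|u|\le C\sqrt h
\end{equation}
on the whole backward characteristic. In particular $P\le Ch$ for $t\le T_1$, and so $T^*>T_1$.

Suppose that $P(T_1)>0$. Let $\gamma$ be a plus characteristic on which $S>0$ up to time $T_1$. By \eqref{onchar}, its speed is at least $c(-d)$, so $\gamma(T_1)\ge1+c_0$. Let $\Omega=\{0\le t\le1,\ x\ge\gamma(t)\}$. In $\Omega$, the solution vanishes for $x\ge1+c_0$. The forward minus characteristic from any other point of $\Omega$ meets $\gamma$ by time $T_1$, and $\partial_-u=S\le Ch$ along it. Hence $-C\sqrt h\le u\le0$ in $\Omega$.

We now fix $h$ so small that $|u|\le d$ in $\Omega$. We apply the second estimate of Lemma \ref{lem:sup}(i) with $\beta=1$, and with $\theta$ so small that $\kappa>0$. It gives $s(1,x)\le C$ for $x\ge\gamma(1)$. On the other hand, $\cL_+s^p\ge0$ by \eqref{neg}. So \eqref{flux} with $f=0$ yields
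\[
C\ge\int_{\gamma(1)}^\infty c^{-1/2}s^p(1,x)\,dx\ge\int_0^\varepsilon c^{-1/2}s^p(0,x)\,dx\ge C^{-1}h^p\varepsilon^{1-p}.
\]
Since $p>1$, this fails for small $\varepsilon$. For such $\varepsilon$ we have $P(T_1)=0$, which proves (i).

\subsection{Data below the critical ratio}

We perturb the exact solution $u=-t$ by a narrow spike. Let $z$ solve
\[
z'=a(-t)(z+1)(\lambda z-\nu),\qquad z(0)=\eta<\nu/\lambda .
\]
Then $z$ is nonincreasing and $z>-1$. Also $z'\le-(\nu-\lambda\eta)a(-t)$ while $z\ge0$. Since $c(-\infty)=0$, we have $\int_0^\infty a(-t)\,dt=\infty$. So $z(T)<0$ for some $T$. Put
\[
B=(1+\eta)\max\{1,\nu/\lambda\},\qquad c^*=c(BT),\qquad L=1+2c^*T .
\]
Take even functions $\zeta,\chi\in C_0^\infty(\R)$ with values in $[0,1]$, such that $\zeta=1$ on $[-L,L]$, $\chi(0)=1$ and $\operatorname{supp}\chi\subset[-1,1]$. For $0<h<1$ let
\[
u_0=0,\qquad u_1(x)=-\zeta(x)+(1+\eta)\chi(x/h).
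\]
Then $P(0)=\eta$ and $N(0)=1$. The solution is even in $x$, so $P(t)=\sup_xS(t,x)$.

Consider an interval $[0,T']$, with $T'\le T$ and $T'<T^*$, on which $P\le1+\eta$. By \eqref{NP}, we have $|R|,|S|\le B$ there. Hence $|u|\le BT$ and $c(-BT)\le c\le c^*$. Put $f=|R+1|$ and $g=|S+1|$. Since $|R-S|\le f+g$, \eqref{RS} gives
\[
\partial_t(f+g)+\partial_x\{c(g-f)\}\le C(f+g)
\]
almost everywhere, with $C$ independent of $h$ and $T'$.

Let $\Gamma$ be a plus characteristic starting in $[-h,h]$. We integrate over $\Gamma(t)\le x\le L-c^*t$. The flux through the right boundary has a favorable sign, and the initial integral is $O(h)$. Gronwall's inequality gives
\[
\int_0^{T'}|R(t,\Gamma(t))+1|\,dt\le Ch .
\]
Consequently $|u+t|\le Ch$ on $\Gamma$, and there
\[
\partial_+S=a(-t)(S+1)(\lambda S-\nu)+O\bigl(h+|R+1|\bigr).
\]
Since $S\le\eta$ initially, Gronwall's inequality gives $S\le z(t)+Ch$ on $\Gamma$. On all other plus characteristics $S\le0$, by Lemma \ref{lem:sign}(i). Hence
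\[
P(t)\le\max\{0,\ z(t)+Ch\}\qquad\text{on }[0,T'] .
\]
For small $h$ this is strictly less than $1+\eta$. By continuity we may take $T'=T$, and then $P(T)=0$ if $h$ is small. This proves (ii). \qed

\section{Proof of Theorem \ref{thm:holder}}

By Lemma \ref{lem:sign}(ii), $u\le u^*$ on $[0,T^*)\times\R$ for some constant $u^*$, so $c(u)\le c(u^*)$. By assumption, $c(u)\ge c_*>0$ and $c'$ is bounded on $(-\infty,u^*]$. Hence $0\le a\le a^*$ for some $a^*$.

Proposition \ref{prop:apriori} with $\gamma\equiv-\infty$ therefore applies for every $T<T^*$, with the same $E=Ce^{C(J+T^*)}J$. The assertions follow from \eqref{sup} and \eqref{holder}, since $1-1/p=1-\lambda/2$. \qed

\begin{thebibliography}{99}

\bibitem{CPZ} G. Chen, R. Pan and S. Zhu, \emph{Singularity formation for the compressible Euler equations}, SIAM J. Math. Anal. \textbf{49} (2017), 2591--2614.

\bibitem{CS} G. Chen and Y. Shen, \emph{Existence and regularity of solutions in nonlinear wave equations}, Discrete Contin. Dyn. Syst. \textbf{35} (2015), 3327--3342; arXiv:1409.4402.

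\bibitem{CE} A. Constantin and J. Escher, \emph{Wave breaking for nonlinear nonlocal shallow water equations}, Acta Math. \textbf{181} (1998), 229--243.

\bibitem{GG} S. T. Galtung and K. Grunert, \emph{Wave breaking for the nonlinear variational wave equation}, arXiv:2502.19889.

\bibitem{GHZ} R. T. Glassey, J. K. Hunter and Y. Zheng, \emph{Singularities of a variational wave equation}, J. Differential Equations \textbf{129} (1996), 49--78.

\bibitem{GHZ2} R. T. Glassey, J. K. Hunter and Y. Zheng, \emph{Singularities and oscillations in a nonlinear variational wave equation}, in: Singularities and Oscillations, IMA Vol. Math. Appl. \textbf{91}, Springer, 1997, 37--60.

\bibitem{Gl} J. Glimm, \emph{Solutions in the large for nonlinear hyperbolic systems of equations}, Comm. Pure Appl. Math. \textbf{18} (1965), 697--715.

\bibitem{Hor} L. H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.

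\bibitem{Lax} P. D. Lax, \emph{Development of singularities of solutions of nonlinear hyperbolic partial differential equations}, J. Math. Phys. \textbf{5} (1964), 611--613.

\bibitem{S1} Y. Sugiyama, \emph{Global existence and blow-up of solutions to some quasilinear wave equation in one space dimension}, arXiv:1305.1266.

\bibitem{S2} Y. Sugiyama, \emph{Formation of singularities for a family of 1D quasilinear wave equations}, arXiv:2203.04807.

\bibitem{S3} Y. Sugiyama, \emph{Large data global well-posedness for a one-dimensional quasilinear wave equation}, arXiv:2605.01814.

\bibitem{S4} Y. Sugiyama, \emph{Formation of singularities for a family of one-dimensional quasilinear wave equations beyond the variational case}, arXiv:2606.23605.

\bibitem{SY} Y. Sugiyama and T. Yamanoi, \emph{Asymptotic formula of the lifespan of classical solutions to 1D quasilinear wave equations}, arXiv:2610.38353.

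\bibitem{ZZ1} P. Zhang and Y. Zheng, \emph{Rarefactive solutions to a nonlinear variational wave equation of liquid crystals}, Comm. Partial Differential Equations \textbf{26} (2001), 381--419.

\bibitem{ZZ2} P. Zhang and Y. Zheng, \emph{Weak solutions to a nonlinear variational wave equation with general data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{22} (2005), 207--226.

\end{thebibliography}

\end{document}
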